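\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\id}{id}

\title[The Dirichlet problem for rough PDEs]{The Dirichlet problem for linear parabolic rough partial differential equations}
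\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for a linear second order equation whose transport noise is a deterministic rough path and may point across the boundary. On every bounded Lipschitz domain, for every H\"older exponent and without ellipticity, a stopped Feynman--Kac formula gives the viscosity solution, which is unique up to a null set. We find the sharp modulus of continuity of the solution map and prove convergence rates for a stopped Euler scheme. This settles two problems raised by Bayer, Belomestny, Redmann, Riedel and Schoenmakers. We then show that the classical and the variational formulation break down below Brownian regularity. For a uniformly elliptic operator on a $C^2$ domain and almost every fractional Brownian path with Hurst index $H>1/4$, solutions in $L^2(0,T;H^1_0)$ are unique if and only if $H\ge1/2$ or the noise is tangent to the boundary. In the remaining case there are infinitely many linearly independent bounded solutions of finite energy with zero data, and in general no solution is continuous up to the boundary.
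\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^n$ be a bounded domain and $\bW$ a $d$-dimensional $\alpha$-H\"older weakly geometric rough path. The subject of this paper is the problem
\begin{equation}\label{eq:P}
\begin{gathered}
-du=Lu\,dt+\sum_{k=1}^d\Gamma_ku\,d\bW^k\quad\text{in }[0,T)\times D,\\
u(T,\cdot)=g\ \text{ in }D,\qquad u(t,\cdot)=f\ \text{ on }\pa D,
\end{gathered}
\end{equation}
where
\[
Lu=\tfrac12\trace(\sigma\sigma^\top D^2u)+b\cdot\nabla u+cu,\qquad
\Gamma_ku=\beta_k\cdot\nabla u+\gamma_ku .
\]
Such problems describe a diffusion that is absorbed at $\pa D$, conditionally on a signal $W$, for instance an observation or a common noise.

Bayer, Belomestny, Redmann, Riedel and Schoenmakers \cite{BBRRS} solve the equation on $\R^n$ by Monte Carlo regression. In \cite[Remark 2.5]{BBRRS} they propose \eqref{eq:P} as a possibly more convenient setting for regression and name two missing ingredients. One is an existence and uniqueness theorem with a Feynman--Kac formula for stopped processes. The other is a numerical analysis of stopped rough differential equations. Our goal is to supply both, and to determine in which sense the boundary condition can be imposed.

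The obstacle is one of scale. In time $\delta$ the noise moves a particle by $\delta^\alpha$, while the diffusion moves it only by $\delta^{1/2}$. If $\alpha<1/2$ and some $\beta_k$ points across $\pa D$, ellipticity therefore gives no barrier at the boundary. We will see that for such a fractional noise the classical formulation has no solution and the variational formulation has too many. Nevertheless all smooth approximations of $\bW$ select the same solution, and this solution has a characterization that does not refer to approximations.

\subsection{Literature review}

On the whole space there are several theories. Viscosity solutions were obtained by flow transformation in Caruana, Friz and Oberhauser \cite{CFO11}, following Lions and Souganidis \cite{LS98}. Feynman--Kac formulas and the underlying rough stochastic equations are treated in \cite{CDFO13,DOR15,DFS17,FHL}, the variational approach in \cite{BG17,DGHT19,HN21}, and transport equations with arbitrary $\alpha$ in \cite{BDFT21}.

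Less is known on domains. Hocquet and Nilssen \cite{HN21} solve the homogeneous Dirichlet problem in the variational sense when the noise coefficients vanish at the boundary. Clini \cite{Cli} treats porous media equations under structural conditions on the noise at the boundary, and Gassiat and Seeger \cite{GS} treat Neumann conditions. We know of no result on \eqref{eq:P} for a general rough path and vector fields transversal to $\pa D$.

For Brownian noise, adapted variational solutions exist and are unique \cite{KR81}. Krylov \cite{Kry03} and Gerencs\'er \cite{Ger19} proved that they are continuous up to the boundary, with a H\"older exponent that can be arbitrarily small. Du \cite{Du26} obtained Schauder estimates for tangential noise. For stochastic transport equations in domains see \cite{NO}. A flow transformation turns \eqref{eq:P} into a parabolic equation in a non-cylindrical domain. Uniqueness of finite energy solutions in such domains was studied by Lions \cite{Lio57} and by Brown, Hu and Lieberman \cite{BHL97}.

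Strong rates for discretized exit times of It\^o processes are proved by Bouchard, Geiss and Gobet \cite{BGG17} under a non-characteristic boundary condition. Their method uses It\^o's formula for the distance to the boundary, which is not a semimartingale in our situation.

\subsection{Outline of the paper and main results}

Throughout, $D$ is a bounded connected Lipschitz domain, the coefficients belong to $C_b^\infty(\R^n)$, and $f,g\in C_b(\R^n)$. No compatibility between $f$ and $g$ is required. We call $L$ \emph{elliptic} if $\sigma\sigma^\top\ge\lambda I$ for some $\lambda>0$. The exponent $\alpha\in(0,1/2)$ is arbitrary. Smoother paths are included by lowering their exponent.

In Section~\ref{sec:rep} we define a function $u^\bW$ by the stopped Feynman--Kac formula \eqref{eq:FK}, and we define weak solutions of the equation inside $D$. In Section~\ref{sec:well} we define viscosity solutions of \eqref{eq:P} and prove the following theorem.

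\begin{theorem}\label{thm:A}
For every $\bW$ there is a set $\cR\subset[0,T]\times D$, all of whose time sections have full measure in $D$, such that (i) and (ii) below hold. If $L$ is elliptic, then $\cR=[0,T]\times D$.
\begin{enumerate}
\item[(i)] The function $u^\bW$ is a viscosity solution of \eqref{eq:P} and a weak solution in $D$. Every viscosity solution agrees with $u^\bW$ on $\cR$.
\item[(ii)] The map $(t,x,\bW')\mapsto u^{\bW'}(t,x)$ is continuous at every point of $\cR\times\{\bW\}$.
\item[(iii)] If $f,g$ are Lipschitz, then on bounded sets of rough paths
\[
\sup_{t\le T}\|u^\bW_t-u^{\bW'}_t\|_{L^1(D)}\le
\begin{cases}C\|\bW-\bW'\|_\alpha&\text{if }f=0,\\ C\|\bW-\bW'\|_\alpha^{\alpha}&\text{in general.}\end{cases}
\]
Neither exponent can be improved under these assumptions.
\end{enumerate}
\end{theorem}

The proof replaces barriers by a geometric fact: under any flow of diffeomorphisms, the starting points whose trajectories graze $\pa D$ to within $\eps$ have volume $O(\eps)$.

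Section~\ref{sec:var} concerns elliptic $L$ and $f=0$. A \emph{variational solution} is a weak solution $u\in L^2(0,T;H_0^1(D))$ with $u_T=g$. The function $u^\bW$ is always such a solution. Our main result says when it is the only one.

\begin{theorem}\label{thm:B}
Let $L$ be elliptic, $f=0$, and $\pa D$ of class $C^2$. Let $\bW$ be the canonical lift of a fractional Brownian motion with Hurst index $H\in(1/4,1)$. The following holds for almost every path.
\begin{enumerate}
\item[(a)] If $H\ge1/2$, or if every $\beta_k$ is tangent to $\pa D$, then $u^\bW$ is the only variational solution.
\item[(b)] Otherwise the bounded variational solutions with $g=0$ form an infinite-dimensional space. Moreover, if $g\in C_c^\infty(D)$ is nonnegative and not identically zero, then no weak solution with $u_T=g$ is continuous on $[0,T]\times\overline D$ and zero on $[0,T]\times\pa D$.
\end{enumerate}
\end{theorem}

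Thus neither the uniqueness theorem of \cite{KR81} nor the boundary continuity of \cite{Kry03,Ger19} extends to any $H\in(1/4,1/2)$, and a restriction on the noise at the boundary, as in \cite{HN21}, cannot be avoided. The mechanism is easiest to see in coordinates that move with the noise. For $H<1/2$ the boundary sweeps through a positive volume during a null set of times, too quickly for the diffusion to react. The condition $u\in L^2(0,T;H_0^1)$ says nothing about these times, and boundary values can be inserted there at a finite cost in energy.

In Section~\ref{sec:Euler} we stop an Euler scheme with step size $h$ at the first grid point outside $D$. Let $\bar\tau$ be this time, $\bar u$ the resulting approximation of $u^\bW_0$, and $\tau$ the true exit time.

\begin{theorem}\label{thm:C}
Let $c=0$, $\gamma=0$, and let $f,g$ be Lipschitz. For every $r<\alpha$,
\[
\int_DE|\tau\wedge T-\bar\tau\wedge T|\,dx\le Ch^r,\qquad
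\|u_0^\bW-\bar u\|_{L^1(D)}\le
\begin{cases}Ch^r&\text{if }f=0,\\ Ch^{\alpha r}&\text{in general.}\end{cases}
\]
\end{theorem}

Section~\ref{sec:ex} gives examples. One of them shows that the order $\alpha$ for $f=0$ cannot be exceeded. We do not claim that the order for general $f$ is optimal. The estimate on fractional Brownian motion behind Theorem~\ref{thm:B}(b) is proved in the appendix.

\section{Stochastic representation}\label{sec:rep}

Put $N=\lfloor1/\alpha\rfloor\ge2$, so that $1<(N+1)\alpha\le1+\alpha$. For a word $w=w_1\dots w_j$ let $\bW^w_{s,t}$ be the corresponding iterated integral and $\Gamma_w=\Gamma_{w_1}\cdots\Gamma_{w_j}$. Levels above $N$ are given by Lyons' extension theorem. We use the distance
\[
\|\bW-\bW'\|_\alpha=\max_{1\le|w|\le N}\ \sup_{s<t}\frac{|\bW^w_{s,t}-\bW'^{\,w}_{s,t}|}{|t-s|^{|w|\alpha}}
\]
and define $\|\bW\|_\alpha$ accordingly. Every $\bW$ is a limit of smooth paths for each exponent below $\alpha$. Finally, $\rho=\dist(\cdot,D^c)-\dist(\cdot,D)$ is the signed distance to $\pa D$. It is $1$-Lipschitz and positive in $D$.

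\subsection{Flow transformation and weak solutions}

Let $t\mapsto(\phi_{s,t}(x),\ell_{s,t}(x))$ solve $d\phi=\beta(\phi)\,d\bW$, $d\ell=\gamma(\phi)\,d\bW$, starting from $(x,0)$ at time $s$. Set
\[
S_{s,t}\psi=e^{\ell_{s,t}}\,\psi\circ\phi_{s,t}.
\]
We omit the index $s$ when $s=0$, so that $S_t=S_sS_{s,t}$. We use the following facts from \cite[Chapters 10 and 11]{FV10}. The constants are uniform on bounded sets of rough paths.
\begin{enumerate}
\item[(F1)] The maps $\phi_{s,t}$ are diffeomorphisms. In every $C_b^k$, the functions $\phi_{s,t}-\id$, $\phi_{s,t}^{-1}-\id$ and $\ell_{s,t}$ have norm $O(|t-s|^\alpha)$ and are locally Lipschitz in $\bW$, uniformly in $s,t$.
\item[(F2)] For $M\ge1$ and $\psi\in C_b^\infty$, uniformly in space,
\[
S_{s,t}\psi=\sum_{|w|\le M}\bW^w_{s,t}\Gamma_w\psi+O(|t-s|^{(M+1)\alpha}).
\]
The same expansion, with $\gamma=0$ and $\psi=\id$, holds for $\phi_{s,t}$.
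\end{enumerate}
The $L^2$-adjoint $S_{s,t}^*$ is an operator of the same form, built from the $\Gamma_k^*$ and the path $r\mapsto W_t-W_{t-r}$. It therefore satisfies (F2) with $\Gamma_w^*:=(\Gamma_w)^*$. Taylor's formula with integral remainder for $\varphi\circ\phi_{s,t}^{-1}$ puts this in the form
\begin{equation}\label{eq:adj}
\begin{aligned}
\Big\|S_{s,t}^*\varphi-\sum_{|w|\le N}\bW^w_{s,t}\Gamma_w^*\varphi\Big\|_{L^2}&\le C|t-s|^{(N+1)\alpha}\|\varphi\|_{H^{N+1}},\\
\|S_{s,t}^*\varphi-\varphi\|_{H^2}&\le C|t-s|^\alpha\|\varphi\|_{H^3}.
\end{aligned}
\end{equation}

The next definition is a local version of those in \cite{BG17,DFS17,HN21}.

\begin{definition}
A weakly continuous map $u:[0,T]\to L^2(D)$ is a \emph{weak solution in $D$} if
\[
R_{s,t}(\varphi):=\ip{u_s-u_t}{\varphi}-\int_s^t\ip{u_r}{L^*\varphi}\,dr-\sum_{1\le|w|\le N}\bW^w_{s,t}\ip{u_t}{\Gamma_w^*\varphi}
\]
satisfies $|R_{s,t}(\varphi)|\le C_{\mathcal K}|t-s|^{(N+1)\alpha}\|\varphi\|_{H^{N+1}}$ for all $s<t$, all compact $\mathcal K\subset D$ and all smooth $\varphi$ supported in $\mathcal K$.
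\end{definition}

Put $D_t=\phi_t^{-1}(D)$, $Q=\{(t,y):0<t<T,\ y\in D_t\}$ and $L_t=S_tLS_t^{-1}$. By (F1), the coefficients of the second order operator $L_t$ are $\alpha$-H\"older in $t$ with values in every $C_b^k$. If $L$ is elliptic, so is $L_t$, uniformly in $t$.

\begin{lemma}\label{lem:weak}
A weakly continuous $u$ is a weak solution if and only if $v_t=S_tu_t$ satisfies
\begin{equation}\label{eq:v}
\pa_tv+L_tv=0
\end{equation}
in the sense of distributions in $Q$. In that case $C_{\mathcal K}$ can be chosen independent of $\mathcal K$.
\end{lemma}

In particular, requiring the remainder estimate for all $\varphi\in H_0^{N+1}(D)$ gives the same notion of solution.

\begin{proof}
Equation \eqref{eq:v} means that
\[
A_{s,t}(\psi):=\ip{v_s-v_t}{\psi}-\int_s^t\ip{v_r}{L_r^*\psi}\,dr
\]
vanishes whenever $\psi$ is smooth and supported in $D_r$ for all $r\in[s,t]$. With $\varphi=S_s^*\psi$ we have
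\[
A_{s,t}(\psi)=\ip{u_s}{\varphi}-\ip{u_t}{S_{s,t}^*\varphi}-\int_s^t\ip{u_r}{L^*S_{s,r}^*\varphi}\,dr .
\]
Hence \eqref{eq:adj} gives
\begin{equation}\label{eq:AR}
|A_{s,t}(\psi)-R_{s,t}(\varphi)|\le C|t-s|^{(N+1)\alpha}\|\varphi\|_{H^{N+1}}.
\end{equation}
If $u$ is a weak solution, then $A_{s,t}(\psi)$ is additive in the interval and of order $|t-s|^{(N+1)\alpha}$. So it vanishes.

Conversely, assume \eqref{eq:v} and let $\varphi\in C_c^\infty(D)$. Let $\eps=C|t-s|^\alpha$ exceed $\sup_{s\le r\le t}\|\phi_{s,r}-\id\|_\infty$. Take a smooth $\chi$ with $\chi=0$ on $\{\rho\le\eps\}$, $\chi=1$ on $\{\rho\ge3\eps\}$ and $|D^j\chi|\le C\eps^{-j}$. Hardy's inequality \cite[Theorem 1.4.4.4]{Gri85},
\begin{equation}\label{eq:Hardy}
\|\rho^{-j}\varphi\|_{L^2(D)}\le C\|\varphi\|_{H^j},\qquad\varphi\in H^j_0(D),
\end{equation}
gives $\|(1-\chi)\varphi\|_{H^j}\le C\eps^{N+1-j}\|\varphi\|_{H^{N+1}}$ for $j\le N+1$. Thus each term of $R_{s,t}((1-\chi)\varphi)$ obeys the required bound. For $\chi\varphi$ the bound follows from \eqref{eq:AR}, since $A_{s,t}=0$.
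\end{proof}

\subsection{The stopped process}

Let $B$ be a Brownian motion on $(\Omega,P)$. Following \cite{CDFO13}, we solve
\begin{equation}\label{eq:X}
dX=b(X)\,dt+\sigma(X)\,dB+\beta(X)\,d\bW,\qquad dZ=c(X)\,dt+\gamma(X)\,d\bW,
\end{equation}
with $(X_s,Z_s)=(x,0)$, by setting $X_t=\phi_t(Y_t)$. Here $Y$ solves the It\^o equation
\begin{equation}\label{eq:Y}
dY=\tilde b_t(Y)\,dt+\tilde\sigma_t(Y)\,dB,\qquad
\tilde b_t=\big((L-c)\phi_t^{-1}\big)\circ\phi_t,\quad
\tilde\sigma_t=(D\phi_t^{-1}\sigma)\circ\phi_t,
\end{equation}
with $Y_s=y:=\phi_s^{-1}(x)$. The same construction for the extended flow $(x,z)\mapsto(\phi_t(x),z+\ell_t(x))$ defines $Z$. Then $\tilde Z_t=Z_t-\ell_t(Y_t)$ is an It\^o process whose coefficients are bounded functions of $(t,Y_t)$, smooth in space. For smooth $W$ this is the classical solution of \eqref{eq:X}. For $\alpha>1/3$ it is the process used in \cite{BBRRS,DFS17}, because both are continuous in $\bW$; see \cite{DOR15}. We write $X^{s,x}$ or $X^x$ when needed, and $\cE=e^Z$.

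Fix an open ball $U$ containing the closed $1$-neighbourhood of $D$. For given $s$, let $K\ge1$ be the smallest random number that bounds, for all $x\in U$ and $t\in[s,T]$,
\[
|D_xX_t^x|,\quad|(D_xX_t^x)^{-1}|,\quad|D_x^2X_t^x|,\quad\cE^x_t,
\]
as well as the $\alpha$-H\"older constants in time of $X^x$ and $\cE^x$.

\begin{lemma}\label{lem:mom}
Let $(X',\cE')$ be built from $\bW'$ and the same $B$. For every $q<\infty$, uniformly in $s$ and on bounded sets of rough paths,
\[
\|K\|_{L^q}\le C,\qquad
\Big\|\sup_{x\in U,\,s\le t\le T}\big(|X^x_t-X'^x_t|+|\cE^x_t-\cE'^x_t|\big)\Big\|_{L^q}\le C\|\bW-\bW'\|_\alpha .
\]
\end{lemma}

\begin{proof}
By (F1), the coefficients of the It\^o equation for $(Y,\tilde Z)$ are bounded in every $C_b^k$. They change there by at most $C\|\bW-\bW'\|_\alpha$ when $\bW$ is replaced by $\bW'$. The standard estimates for stochastic flows \cite[Chapter 4]{Kun90}, obtained from the Burkholder--Davis--Gundy and Gronwall inequalities, give the corresponding $L^q$ bounds at each fixed $y$ for $Y$, $(D_yY)^{-1}$, $e^{\tilde Z}$ and their derivatives in $y$. Kolmogorov's criterion gives the H\"older bounds, as $\alpha<1/2$. Sobolev's embedding moves the supremum over $y$ inside the norm. Composing with $\phi_t$ and $\ell_t$ and using (F1) again finishes the proof.
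\end{proof}

For $\alpha>1/3$, bounds on $D_xX$ and $D_x^2X$ are also provided by \cite[Theorem 3.1]{BBRRS}.

With $\inf\emptyset=\infty$, let
\[
\tau=\inf\{t\in[s,T]:X_t\notin D\},\qquad\tau^+=\inf\{t\in[s,T]:X_t\notin\overline D\}.
\]
For $(s,x)\in[0,T]\times D$ define
\begin{equation}\label{eq:FK}
u^\bW(s,x)=E[\cV],\qquad\cV=f(X_\tau)\,\cE_\tau\one_{\tau\le T}+g(X_T)\,\cE_T\one_{\tau=\infty}.
\end{equation}

We also need this formula in the moving coordinates. Let $\hat c_t=L_t1$ and $e_{s,t}=\exp\int_s^t\hat c_r(Y_r)\,dr$. The generator of $(Y,\tilde Z)$ maps $e^z\psi(y)$ to $e^zL_t\psi(y)$. Hence $e^{\tilde Z_t-\tilde Z_s}/e_{s,t}$ is a Girsanov density. It defines a measure $\QQ^{s,y}$, equivalent to $P$, under which $Y$ is the diffusion with generator $L_t-\hat c_t$. We write $\EE^{s,y}$ for its expectation. With $F(t,\cdot)=S_tf$ and $G=S_Tg$, the function $v^\bW_s=S_su_s^\bW$ is
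\begin{equation}\label{eq:FKv}
v^\bW(s,y)=\EE^{s,y}\big[e_{s,\tau}F(\tau,Y_\tau)\one_{\tau\le T}+e_{s,T}G(Y_T)\one_{\tau=\infty}\big].
\end{equation}

\section{Well-posedness of the Dirichlet problem}\label{sec:well}

\subsection{Grazing trajectories}

For $s\le t\le t'\le T$ put
\[
m_{t,t'}(x)=\min_{t\le r\le t'}\rho(X_r^{s,x}).
\]
For a smooth vector field, Bardos \cite{Bar70} used Sard's theorem to show that the characteristics tangent to the boundary form a null set. The next lemma is a quantitative substitute which needs no regularity in time. Its proof adapts Gagliardo's decomposition of sets with the cone property \cite{Gag58}.

\begin{lemma}\label{lem:graze}
There is $C=C(D)$ such that, almost surely, for all $t\le t'$, all $\eps>0$ and every cube $\mathcal C$ of diameter $\eta\le1$,
\[
\big|\{x\in\mathcal C\cap D:|m_{t,t'}(x)|\le\eps\}\big|\le CK^{2n+1}\eps\,\eta^{n-1}.
\]
In particular, $|\{x\in D:|m_{t,t'}(x)|\le\eps\}|\le CK^{2n+1}\eps$.
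\end{lemma}

\begin{proof}
There is $c_0>0$ such that every $z$ with $|\rho(z)|\le c_0$ admits a unit vector $\nu$ with
\begin{equation}\label{eq:cone}
\rho(z+\xi)\le\rho(z)-c_0|\xi|\qquad\text{if }0<|\xi|\le c_0\text{ and }\big|\xi/|\xi|-\nu\big|\le c_0 .
\end{equation}
Indeed, near $z$ the set $D$ is a Lipschitz subgraph in some direction $\nu$. For small $c_0$, translation by any vector in the ball $B(\xi,c_0|\xi|)$ maps the nearby part of $D^c$ into $D^c$. If $z\in D$, apply this to a nearest boundary point and use that $\rho$ is $1$-Lipschitz. If $z\notin D$, apply it to the closed ball of radius $|\rho(z)|$ about $z$.

We may assume $\eps\le c_0$. Write $m=m_{t,t'}$, let $\mathcal G$ be the set to be estimated, and put $\kappa=c_1K^{-2}$ with a small $c_1=c_1(c_0)$. Given $x\in\mathcal G$, choose a time $r$ at which the minimum $m(x)$ is attained. Let $\nu$ be the vector in \eqref{eq:cone} for $z=X_r^x$, and let $e_x$ be the unit vector in the direction $(D_xX_r^x)^{-1}\nu$. For a unit vector $e$ with $|e-e_x|\le\kappa$ and for $0<a\le\kappa$, the vector $\xi=X_r^{x+ae}-X_r^x$ satisfies
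\[
|\xi-aD_xX_r^xe_x|\le2aK\kappa=2c_1a/K,\qquad|D_xX_r^xe_x|\ge1/K,\qquad|\xi|\le c_1.
\]
So \eqref{eq:cone} applies and $|\xi|\ge a/(2K)$. Therefore
\begin{equation}\label{eq:descent}
m(x+ae)\le m(x)-\frac{c_0a}{2K}\qquad\text{for all }a\in[0,\kappa].
\end{equation}

Take a $\kappa$-net of the unit sphere with at most $C\kappa^{1-n}$ points. For $e$ in the net, let $\mathcal G_e$ be the set of $x\in\mathcal G$ that satisfy \eqref{eq:descent}. These Borel sets cover $\mathcal G$. If $x$ and $x+ae$ lie in $\mathcal G_e$ and $0\le a\le\kappa$, then $a\le4K\eps/c_0$. Hence every line parallel to $e$ meets $\mathcal G_e$ in a set of length at most $CK\eps/\kappa$. By Fubini's theorem, $|\mathcal G|\le C\kappa^{-n}K\eps\,\eta^{n-1}$.
\end{proof}

Let $\cR$ be the set of $(s,x)\in[0,T]\times D$ for which $\tau=\tau^+$ almost surely. Note that $\tau=\tau^+$ excludes $\tau=T$.

\begin{corollary}\label{cor:R}
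Every time section of $\cR$ has full measure in $D$. If $L$ is elliptic, then $\cR=[0,T]\times D$.
\end{corollary}

\begin{proof}
If $\tau\ne\tau^+$, then $m_{s,t}(x)=0$ for some $t$ that is rational or equal to $T$. The first claim thus follows from Lemma~\ref{lem:graze} and Fubini's theorem. Let $L$ be elliptic and $s<t\le T$. Then $X_t$ has a density, so the Markov property and the first claim give $P(\tau\neq\tau^+)\le P(\tau\le t)$. Now let $t\downarrow s$. The case $s=T$ is trivial.
\end{proof}

\subsection{Viscosity solutions}

As in \cite{LS98,CFO11}, we transport the test functions by the flow. The boundary condition is understood in the relaxed sense of \cite{BP88} and \cite[Section 7]{CIL92}. The role of $\tau$ and $\tau^+$ in this context goes back to \cite{BP88} and the works cited there.

Let $\Sigma=\{(t,y):0\le t\le T,\ y\in\pa D_t\}$. On $\Sigma\cup(\{T\}\times\overline{D_T})$ define $\Psi^+$ to be $F$ on the first set, $G$ on the second, and $\max(F,G)$ on their intersection.

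\begin{definition}
Let $u$ be bounded on $[0,T]\times D$, and let $v^*$ be the upper semicontinuous envelope of $v_t=S_tu_t$ on $\overline Q$. We call $u$ a \emph{viscosity subsolution} of \eqref{eq:P} if $v^*\le\Psi^+$ at $t=T$ and the following holds. Whenever $\psi\in C^{1,2}$ and $v^*-\psi$ has a local maximum equal to zero, relative to $\overline Q$, at a point $z=(t,y)$ with $0\le t<T$, then
\[
(\pa_t+L_t)\psi(z)\ge0\qquad\text{or}\qquad z\in\Sigma\ \text{ and }\ v^*(z)\le F(z).
\]
We call $u$ a \emph{viscosity solution} if, in addition, $-u$ is a subsolution for the data $-f,-g$.
\end{definition}

For smooth $W$ this is the usual definition, since $S_t$ then preserves $C^{1,2}$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(i) and (ii)]
\emph{Step 1: existence.} Let $v=v^\bW$. The condition at $t=T$ follows from \eqref{eq:FKv} and the continuity of the paths. Suppose that the second condition fails at $z_0$. After adding $|z-z_0|^4$ to $\psi$, we find a closed ball about $z_0$ in $\{t<T\}$, of radius $r$, in which
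\[
(\pa_t+L_t)\psi\le0,\qquad v^*\le\psi-|z-z_0|^4\ \text{ on }\overline Q,\qquad F\le\psi-r^4\ \text{ on }\Sigma .
\]
Take $z_k\to z_0$ with $v(z_k)\to\psi(z_0)$. Start $(t,Y_t)$ at $z_k$ and stop it when it reaches $\Sigma$ or the boundary of the ball. The strong Markov property and It\^o's formula give $v(z_k)\le\psi(z_k)-e^{-T\|\hat c\|_\infty}r^4$. This is a contradiction. The same argument applies to $-v$.

\emph{Step 2: uniqueness.} Let $u$ be any subsolution and $M$ a large constant. Extend $v^*$ and $\Psi^+$ by $-M$ to $[0,T]\times\R^n$. Both extensions are upper semicontinuous. Choose bounded Lipschitz functions $\Psi_k\downarrow\Psi^+$, and put $\omega=1\wedge\dist(\cdot,\overline Q)$. Then $v^*$ is a viscosity subsolution of the obstacle problem
\[
\min\{-\pa_tV-L_tV+k\omega,\ V-\Psi_k\}=0\ \text{ in }[0,T)\times\R^n,\qquad V(T,\cdot)=\Psi_k(T,\cdot).
\]
Indeed, $\omega=0$ on $\overline Q$, and $v^*=-M\le\Psi_k$ elsewhere. The coefficients, including $\tilde\sigma$, are bounded, continuous, and Lipschitz in space. For such problems the value function of optimal stopping is a continuous viscosity solution and dominates every bounded subsolution; see \cite[Section 8]{EK97} and \cite[Sections 5.D and 8]{CIL92}. Bounding the supremum over stopping times by the pathwise maximum, we get
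\[
v^*(s,y)\le\EE^{s,y}\max_{s\le t\le T}J_k(t),\qquad
J_k(t)=e_{s,t}\Psi_k(t,Y_t)-k\int_s^te_{s,r}\,\omega(r,Y_r)\,dr .
\]
The continuous functions $J_k$ decrease to the function $J$ that equals $e_{s,t}\Psi^+(t,Y_t)$ for $t\le\tau^+$ and $-\infty$ afterwards. By compactness, $\max J_k\downarrow\max J$.

Suppose $\tau=\tau^+$. Before $\tau\wedge T$ we have $J\le-Me^{-T\|\hat c\|_\infty}$. For $M$ large, $\max J$ is therefore $J(\tau\wedge T)$, which is the integrand in \eqref{eq:FKv}. By monotone convergence $u\le u^\bW$ on $\cR$. If $u$ is a solution, the same argument for $-u$ gives equality.

\emph{Step 3: the weak formulation.} By uniform approximation we may assume that $f,g\in C_b^\infty$. Choose $0\le\pi\in C_b^\infty$ with zero set $\overline D$, and put $\pi_t=\pi\circ\phi_t$. The function
\[
v^k(s,y)=\EE^{s,y}\Big[e_{s,T}\,e^{-k\int_s^T\pi_r(Y_r)dr}G(Y_T)+\int_s^Te_{s,t}\,F(t,Y_t)\,k\pi_t(Y_t)e^{-k\int_s^t\pi_r(Y_r)dr}\,dt\Big]
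\]
is a classical solution on $\R^n$ of the Kolmogorov equation
\begin{equation}\label{eq:pen}
\pa_tv^k+L_tv^k=k\pi_t(v^k-F),\qquad v^k_T=G .
\end{equation}
In particular it solves \eqref{eq:v} in $Q$. The integral $\int_s^t\pi_r(Y_r)\,dr$ is positive exactly when $t>\tau^+$. Hence $v^k$ converges boundedly to \eqref{eq:FKv} with $\tau^+$ in place of $\tau$. By Corollary~\ref{cor:R}, $v^k_s\to v^\bW_s$ almost everywhere in $D_s$, for every $s$. The identities $A_{s,t}(\psi)=0$ from the proof of Lemma~\ref{lem:weak} pass to the limit. Together with boundedness they also give weak continuity. So $u^\bW$ is a weak solution.

\emph{Step 4: continuity.} Let $(s_k,x_k,\bW_k)\to(s,x,\bW)$ with $(s,x)\in\cR$. Extend the processes $(X,\cE)$ as constants before their starting times. By Lemma~\ref{lem:mom} and the flow property, they converge uniformly, in probability. The exit time from $D$ is continuous for the uniform topology at every path with $\tau=\tau^+$. Thus the payoffs $\cV$ converge in probability. They are bounded in $L^2$, so their expectations converge.
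\end{proof}

\subsection{Stability}

The next result covers both a change of the rough path and a discretization. Fix $s$, and let $\mu$ be the product of Lebesgue measure on $D$ with $P$. Let $(\bar X^x,\bar\cE^x)_{x\in D}$ be any jointly measurable family of right-continuous processes on $[s,T]$. Define $\bar\tau$ and $\bar\cV$ from it in the same way as $\tau$ and $\cV$, and put
\[
\Delta(x)=\sup_{s\le t\le T}\big(|X_t^x-\bar X_t^x|+|\cE_t^x-\bar\cE_t^x|\big).
\]

\begin{theorem}\label{thm:pert}
Let $f,g$ be Lipschitz, $q\ge1$ and $0<\eps\le1$. Suppose that
\[
\Big\|\sup_{x\in D}\Delta(x)\Big\|_{L^2(P)}\le\eps\qquad\text{or}\qquad\|\Delta\|_{L^{2q}(\mu)}\le\eps^{1+1/q}.
\]
Then, with $C$ uniform in $s$ and on bounded sets of rough paths,
\[
\int|\tau\wedge T-\bar\tau\wedge T|\,d\mu\le C\eps,\qquad
\int|\cV-\bar\cV|\,d\mu\le\begin{cases}C\eps&\text{if }f=0,\\C\eps^\alpha&\text{in general.}\end{cases}
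\]
\end{theorem}

\begin{proof}
Let $\mathcal A_t$ be the set on which exactly one of $\tau\le t$ and $\bar\tau\le t$ holds. On $\mathcal A_t$ we have $|m_{s,t}|\le\Delta$. We claim that
\begin{equation}\label{eq:At}
\int K^2\one_{\mathcal A_t}\,d\mu\le C\eps .
\end{equation}
Under the first hypothesis, Lemma~\ref{lem:graze} bounds the left side by $CE[K^{2n+3}\sup_x\Delta]$. Under the second we argue as in \cite{Avi09}: we use $\one_{\mathcal A_t}\le\one_{|m_{s,t}|\le\eps}+(\Delta/\eps)^q$ and apply Lemma~\ref{lem:graze} to the first term. In both cases Lemma~\ref{lem:mom} and the Cauchy--Schwarz inequality give \eqref{eq:At}.

The first estimate follows from $|\tau\wedge T-\bar\tau\wedge T|=\int_s^T\one_{\mathcal A_t}\,dt$. For the second, replace $(\bar X,\bar\cE)$ by $(X,\cE)$ in $\bar\cV$, keeping the time $\bar\tau$. This shows that
\[
|\cV-\bar\cV|\le CK\Delta+CK\one_{\mathcal A_T}+CK^2|\tau\wedge T-\bar\tau\wedge T|^\alpha ,
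\]
where the last term is absent if $f=0$. Now use \eqref{eq:At} and H\"older's inequality.
\end{proof}

The estimates in Theorem~\ref{thm:A}(iii) follow from Lemma~\ref{lem:mom} by taking $(\bar X,\bar\cE)=(X',\cE')$. Their sharpness is shown in Section~\ref{sec:ex}.

\section{Variational solutions}\label{sec:var}

In this section $L$ is elliptic and $f=0$. Functions on $D_t$ are extended by zero, and $\|\cdot\|$ is the norm of $L^2(\R^n)$. Since $D$ is Lipschitz, $u\in L^2(0,T;H_0^1(D))$ if and only if $v=Su$ belongs to $L^2(0,T;H^1(\R^n))$.

\subsection{Existence and uniqueness}

For bounded measurable $\psi$ on $D_t$ put
\[
P_{s,t}\psi(y)=\EE^{s,y}[e_{s,t}\,\psi(Y_t);\ \tau>t].
\]

\begin{lemma}\label{lem:energy}
The function $v_s=P_{s,t}\psi$ solves \eqref{eq:v} in the part of $Q$ before time $t$. There are $\lambda',C>0$, independent of $\psi,s,t$, such that
\begin{equation}\label{eq:energy}
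\|v_s\|^2+\lambda'\int_s^t\|\nabla v_r\|^2\,dr\le\|\psi\|^2+C\int_s^t\|v_r\|^2\,dr .
\end{equation}
In particular, $u^\bW$ is a variational solution for every $\bW$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(D_t)$, and let $v^k$ solve \eqref{eq:pen} with $F=0$ and $v^k_t=\psi$. Multiplying the equation by $v^k$ and using $\pi\ge0$ gives \eqref{eq:energy} for $v^k$, uniformly in $k$. As in Step~3 above, $v^k_s\to v_s$ almost everywhere in $D_s$, and $v^k_s\to0$ outside $\overline{D_s}$. The sequence is dominated by the solution with $k=0$ and datum $|\psi|$. So \eqref{eq:energy} passes to the limit. For general $\psi$, approximate boundedly and almost everywhere, and use that $Y_t$ has a density.
\end{proof}

The next proof combines a cutoff with Hardy's inequality, in the spirit of \cite{BHL97}. The argument tolerates the loss of one logarithm, which is exactly what a Brownian path requires.

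\begin{theorem}\label{thm:uniq}
Variational solutions are unique under each of the following conditions.
\begin{enumerate}
\item[(i)] $\alpha\ge1/4$, and $|W_{t+\delta}-W_t|\le C\sqrt{\delta\log(1/\delta)}$ for all $t$ and all small $\delta$.
\item[(ii)] $\pa D$ is of class $C^2$ and every $\beta_k$ is tangent to $\pa D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u$ be a variational solution with $g=0$. Put $v=Su$ and $\rho_t=\rho\circ\phi_t$. For $\eps=4^{-k}$ let
\[
a_k=\iint_{\eps\le\rho_t\le4\eps}\frac{v^2}{\rho_t^2}\,dy\,dt .
\]
By \eqref{eq:Hardy} we have $\sum_ka_k<\infty$, and hence $\liminf_kka_k=0$.

Assume (i). By (F2), $\|\phi_t-\phi_s\|_\infty\le C(|W_t-W_s|+|t-s|^{2\alpha})$. So there is $c_2>0$ such that $\|\rho_t-\rho_s\|_\infty\le\eps$ whenever $|t-s|\le\delta:=c_2\eps^2/k$. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,2]$ and $\zeta=1$ on $[3,\infty)$. Define
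\[
\chi(t,y)=\frac1\delta\int_t^{t+\delta}\zeta\big(\rho_{r\wedge T}(y)/\eps\big)\,dr .
\]
Then $\chi=0$ where $\rho_t\le\eps$, $\chi=1$ where $\rho_t\ge4\eps$, and $|\nabla\chi|^2+|\pa_t\chi|\le Ck\eps^{-2}$. The function $\chi v$ lies in $L^2(0,T;H^1(\R^n))$, has time derivative in $L^2(0,T;H^{-1}(\R^n))$, and vanishes at time $T$. We may therefore test \eqref{eq:v} with $\chi^2v$. Ellipticity and Young's inequality give
\[
\|\chi_sv_s\|^2\le C\int_s^T\|\chi_rv_r\|^2\,dr+C\iint(|\nabla\chi|^2+|\pa_t\chi|)\,v^2\,dy\,dt .
\]
The last term is at most $Cka_k$. Apply Gronwall's lemma and let $k\to\infty$ along a subsequence with $ka_k\to0$. This yields $v=0$.

Under (ii) we have $\phi_t(D)=D$. This is classical for smooth $W$, and it follows in general by approximating $\phi_t$ and $\phi_t^{-1}$. The same proof then works with $\rho$ in place of $\rho_t$ and $\chi=\zeta(\rho/\eps)$.
\end{proof}

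\subsection{Non-uniqueness}

We isolate a deterministic property of $\bW$ that destroys uniqueness.

\begin{definition}
Let $0<\theta<1/2$. A trajectory of $X^{0,x}$ with $\tau<T$ is \emph{steep} if
\[
\inf_{0\le t<\tau}\frac{\rho(X_t)}{(\tau-t)^\theta}>0 .
\]
The rough path $\bW$ \emph{has steep exits} if there is such a $\theta$ with the following property: for almost every $x\in D$ and every nonempty open interval $J\subset(0,T)$, with positive probability $\tau\in J$ and $X^{0,x}$ is steep.
\end{definition}

\begin{proposition}\label{prop:steep}
Let $\pa D$ be of class $C^2$, and suppose that some $\beta_k$ is not tangent to $\pa D$ at some point. Then almost every fractional Brownian rough path with $1/4<H<1/2$ has steep exits, for any fixed $\theta\in(H,1/2)$.
\end{proposition}

The proof is given in Appendix~\ref{sec:app}. We also need the support theorem in its uniform form; see \cite[Theorem I.8.5]{Bas98}, whose proof allows time-dependent coefficients. It concerns a uniformly elliptic diffusion with bounded coefficients and a continuous curve with the same starting point. The diffusion stays within $\eps$ of the curve up to time $T$ with positive probability. The lower bound depends only on $\eps$, $T$, the modulus of continuity of the curve, and the bounds on the coefficients.

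\begin{lemma}\label{lem:tube}
Let $\xi$ be such a diffusion, let $0<\theta<\theta'<1/2$, and let $\kappa,A>0$. There is $c_3>0$, depending only on these numbers, on $T$ and on the bounds on the coefficients, with the following property. If $T'\le T$, and $\psi:[0,T']\to\R^n$ starts at $\xi_0$ and has $\theta'$-H\"older constant at most $A$, then
\[
P\big(|\xi_r-\psi_r|\le\kappa r^\theta\text{ for all }r\le T'\big)\ge c_3 .
\]
\end{lemma}

\begin{proof}
By Kolmogorov's criterion there is $A'$ such that the $\theta'$-H\"older constant of $\xi$ is at most $A'$ with probability at least $1/2$. Choose $r_0$ with $(A+A')r_0^{\theta'-\theta}\le\kappa/2$. With probability at least $1/2$ we then have $|\xi_r-\psi_r|\le\kappa r^\theta/2$ for all $r\le r_0\wedge T'$. If $r_0<T'$, use the Markov property at $r_0$ and the support theorem for the curve $\psi_r+\xi_{r_0}-\psi_{r_0}$, with $\eps=\kappa r_0^\theta/2$.
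\end{proof}

\begin{theorem}\label{thm:nonuniq}
Suppose that $\bW$ has steep exits, and let $0<t_-<t_+<T$. There is a bounded nonnegative variational solution $u\in C([0,T];L^2(D))$ such that $u_t=0$ for $t\ge t_+$ and $u_t\ne0$ for $t\le t_-$.
\end{theorem}

\begin{proof}
We insert mass near the boundary, but only at points from which a fixed fraction of it survives. The total amount inserted is then bounded, and this bounds the energy.

\emph{Step 1: the surviving fraction.} Let $c_r^*=L_r^*1$. Let $\hat Y$ be the diffusion with generator $L_r^*-c_r^*$, started at $(t,z)$ and run backwards in time. Denote its law and expectation by $\hat\QQ^{t,z}$ and $\hat\EE^{t,z}$. Define the bounded function
\[
p(t,z)=\hat\EE^{t,z}\Big[e^{\int_0^tc_r^*(\hat Y_r)dr};\ \hat Y_r\in D_r\text{ for all }r\in[0,t]\Big].
\]
The propagators of $L_r$ and $L_r^*$ on $\R^n$ are adjoint to each other. Hence the $\sigma$-finite measures $e_{0,t}\,d\QQ^{0,y}\,dy$ and $e^{\int_0^tc^*}d\hat\QQ^{t,z}\,dz$ on $C([0,t];\R^n)$ have the same finite-dimensional marginals, and so they coincide. Restricting them to the paths that stay in the sets $D_r$ gives
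\begin{equation}\label{eq:dual}
\int P_{0,t}\psi(y)\,dy=\int\psi(z)\,p(t,z)\,dz .
\end{equation}

Consider a steep trajectory for which $Y$ is $\theta'$-H\"older, where $\theta<\theta'<1/2$. The latter holds almost surely. The maps $\phi_r$ are uniformly Lipschitz, so $\dist(Y_r,D_r^c)\ge2\kappa(\tau-r)^\theta$ for some $\kappa>0$ and all $r<\tau$. Fix $t<\tau$. A path that stays within $\kappa(t-r)^\theta$ of $Y_r$ for $r\le t$ stays in the sets $D_r$. Apply Lemma~\ref{lem:tube} to $\hat Y$ and the fixed curve $r\mapsto Y_{t-r}$. The resulting bound does not depend on $t$, so $\inf_{t<\tau}p(t,Y_t)>0$.

Put $J=(t_-,t_+)$. Since $\QQ^{0,y}$ is equivalent to $P$, there is $p_0>0$ such that
\begin{equation}\label{eq:pos}
\int_D\QQ^{0,y}\Big(\tau\in J,\ \inf_{t<\tau}p(t,Y_t)\ge p_0\Big)\,dy>0 .
\end{equation}

\emph{Step 2: approximate solutions.} Let $\delta=2^{-l}T$ and $t_j=j\delta$. If $[t_j,t_{j+1}]\subset J$, put
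\[
I_j(y)=\one_{p(t_j,y)\ge p_0}\ \EE^{t_j,y}[e_{t_j,\tau};\ \tau\le t_{j+1}],\qquad y\in D_{t_j}.
\]
Put $I_j=0$ for all other $j$. Define $v^\delta_s=\sum_{t_j\ge s}P_{s,t_j}I_j$. By the Markov property,
\begin{equation}\label{eq:vdelta}
v^\delta(s,y)=\sum_{t_j\ge s,\ [t_j,t_{j+1}]\subset J}\EE^{s,y}\big[e_{s,\tau};\ t_j<\tau\le t_{j+1},\ p(t_j,Y_{t_j})\ge p_0\big].
\end{equation}
The events in this sum are disjoint, so $0\le v^\delta\le C_0:=e^{T\|\hat c\|_\infty}$. By \eqref{eq:dual},
\begin{equation}\label{eq:mass}
p_0\sum_j\|I_j\|_{L^1}\le\sum_j\int I_j(z)\,p(t_j,z)\,dz=\int v^\delta_0\,dy\le C_0|D| .
\end{equation}

\emph{Step 3: the energy.} For $t_j<s\le t_{j+1}$ we have $v^\delta_s=P_{s,t_{j+1}}v^\delta_{t_{j+1}}$, while $P_{t_j,t_{j+1}}v^\delta_{t_{j+1}}=v^\delta_{t_j}-I_j$. Moreover, $\|v^\delta_{t_j}-I_j\|^2\ge\|v^\delta_{t_j}\|^2-2C_0\|I_j\|_{L^1}$. Thus \eqref{eq:energy} gives
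\[
\|v^\delta_{t_j}\|^2+\lambda'\int_{t_j}^{t_{j+1}}\|\nabla v^\delta_r\|^2\,dr\le\|v^\delta_{t_{j+1}}\|^2+C\delta+2C_0\|I_j\|_{L^1}.
\]
Summing over $j$ and using \eqref{eq:mass}, we see that $v^\delta$ is bounded in $L^2(0,T;H^1(\R^n))$. Let $v$ be a weak limit point as $\delta\to0$. Then $0\le v\le C_0$, and $v$ vanishes outside $Q$ and after time $t_+$.

\emph{Step 4: the equation.} For $\psi\in C_c^\infty(Q)$, Lemma~\ref{lem:energy} gives
\[
\iint v^\delta\,(\pa_t\psi-L_t^*\psi)\,dy\,dt=\sum_j\ip{I_j}{\psi(t_j,\cdot)} .
\]
To exit within time $\delta$ from a point in the support of $\psi$, the process $Y$ must travel a fixed distance. This has probability $O(\delta^2)$. So the right side is $O(\delta)$, and $v$ solves \eqref{eq:v}. By interior parabolic regularity, $v$ has a version that is continuous on $\{(t,y):0\le t\le T,\ y\in D_t\}$. Since it is bounded, $u=S^{-1}v$ belongs to $C([0,T];L^2(D))$. By Lemma~\ref{lem:weak}, $u$ is a variational solution with $g=0$.

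\emph{Step 5: the limit is not zero.} By \eqref{eq:pos}, \eqref{eq:vdelta} and Fatou's lemma, $\liminf_\delta\int v_0^\delta\,dy>0$. For $s\le t_-$ we have $v_0^\delta=P_{0,s}v_s^\delta$. Thus \eqref{eq:dual} gives $\int v_0^\delta\,dy\le\|p\|_\infty\int v_s^\delta\,dy$. It follows that $\int v_s\,dy$ is bounded below by a positive constant for almost every $s\le t_-$. By continuity this holds for every such $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $\alpha\in(1/4,H\wedge1/2)$. By Lemma~\ref{lem:weak}, the notion of solution does not depend on this choice. Part (a) follows from Theorem~\ref{thm:uniq}, using L\'evy's modulus of continuity when $H=1/2$.

In case (b), $\bW$ has steep exits by Proposition~\ref{prop:steep}. Apply Theorem~\ref{thm:nonuniq} to a sequence of disjoint intervals, each lying to the right of the previous one. Each solution is nonzero at a time at which all earlier ones vanish. So the solutions are linearly independent.

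It remains to exclude a solution that is continuous on $[0,T]\times\overline D$ and vanishes on $\pa D$. By interior regularity its transform would be a classical solution of \eqref{eq:v}, and It\^o's formula would identify it with $v^\bW$. We show that $v^\bW$ does not tend to zero on $\Sigma$.

The reversed path $r\mapsto W_{T-r}-W_T$ is a fractional Brownian motion, so it also has steep exits. Its flow is $\phi_{T-r}\circ\phi_T^{-1}$. Mark the associated processes with a prime. Choose one steep trajectory $X'$ that starts in $\{g>0\}$ and for which $Y'$ is $\theta'$-H\"older, with $\theta<\theta'<1/2$. Let $T-t_0$ be its exit time. The curve
\[
\psi_t=\phi_t^{-1}(X'_{T-t})=\phi_T^{-1}(Y'_{T-t}),\qquad t_0\le t\le T,
\]
is $\theta'$-H\"older. It satisfies $(t_0,\psi_{t_0})\in\Sigma$, $G(\psi_T)>0$, and $\dist(\psi_t,D_t^c)\ge2\kappa(t-t_0)^\theta$ for some $\kappa>0$. Decrease $\kappa$ so that $G\ge G(\psi_T)/2$ within distance $\kappa T^\theta$ of $\psi_T$. Now apply Lemma~\ref{lem:tube} to $Y$ started at $(t,\psi_t)$. Since $G\ge0$, we obtain $\inf_{t_0<t\le T}v^\bW(t,\psi_t)>0$.
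\end{proof}

\begin{remark}
The solutions in Theorem~\ref{thm:nonuniq} are smooth in space inside $D$, by interior regularity. By Theorem~\ref{thm:A}(ii), they are not limits of solutions driven by smooth approximations of $\bW$. They are constructed path by path, and we claim nothing about their adaptedness. Likewise, Theorem~\ref{thm:B}(a) gives uniqueness for $H=1/2$ among all pathwise solutions, adapted or not.
\end{remark}

\section{Euler scheme for stopped rough differential equations}\label{sec:Euler}

Let $c=0$ and $\gamma=0$. Let $t_k=kh$ be a uniform grid of $[0,T]$, and put $\delta B_k=B_{t_{k+1}}-B_{t_k}$. Starting from $\bar X_0=x$, define
\begin{equation}\label{eq:scheme}
\begin{gathered}
\bar X_{t_{k+1}}=\Phi_k\big(\bar X_{t_k}+b(\bar X_{t_k})h+\sigma(\bar X_{t_k})\,\delta B_k\big),\\
\Phi_k=\sum_{|w|\le N+1}\bW^w_{t_k,t_{k+1}}\Gamma_w\id .
\end{gathered}
\end{equation}
The scheme uses no mixed iterated integrals of $B$ and $W$. Extend $\bar X$ as a right-continuous step function and put $\bar\cE=1$. Then $\bar\tau$ is the first grid time at which $\bar X\notin D$, and we set $\bar u(x)=E[\bar\cV]$.

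\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $\bar Y_k=\phi_{t_k}^{-1}(\bar X_{t_k})$. Since $(N+2)\alpha>1+\alpha$, (F1) and (F2) give
\[
\phi_{t_{k+1}}^{-1}\circ\Phi_k=\phi_{t_k}^{-1}+O(h^{1+\alpha}).
\]
Expanding $\phi_{t_k}^{-1}$ to second order about $\bar X_{t_k}$, we find
\[
\bar Y_{k+1}=\bar Y_k+\tilde b_{t_k}(\bar Y_k)h+\tilde\sigma_{t_k}(\bar Y_k)\,\delta B_k+M_k+R_k .
\]
Here $M_k$ is the contraction of $\frac12D^2\phi_{t_k}^{-1}$ with $\sigma(\delta B_k\delta B_k^\top-hI)\sigma^\top$, evaluated at $\bar X_{t_k}$. It is a martingale difference with $\|M_k\|_{L^q}\le Ch$. The remainder satisfies $\|R_k\|_{L^q}\le Ch^{1+\alpha}$.

Thus $\bar Y$ is the Euler--Maruyama scheme for \eqref{eq:Y}, up to perturbations whose partial sums are uniformly $O(h^\alpha)$ in $L^q$. The coefficients of \eqref{eq:Y} are bounded, Lipschitz in space and $\alpha$-H\"older in time. The Burkholder--Davis--Gundy and Gronwall inequalities therefore give
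\[
\big\|\max_k|Y_{t_k}-\bar Y_k|\big\|_{L^q}\le C_qh^\alpha,
\]
uniformly in $x$. Between grid points $X$ moves by at most $Kh^\alpha$. Hence $\|\Delta\|_{L^q(\mu)}\le C_qh^\alpha$ for every $q$. Apply Theorem~\ref{thm:pert} with $q$ large.
\end{proof}

\begin{remark}
Theorem~\ref{thm:pert} applies to any scheme. For $f=0$ it turns a strong order that holds in every $L^q(\mu)$ into the same order for the stopped problem, up to an arbitrarily small loss. If only the levels up to $N$ are used in \eqref{eq:scheme}, the proof above gives every order below $(N+1)\alpha-1$.

The samples $\bar\cV$ can be passed directly to the pseudo-regression method of \cite{BBRRS}. Let $f=0$, and let $\nu$ be a probability measure with bounded density on $D$. Use $M$ samples and an orthonormal system $\psi_1,\dots,\psi_J$ in $L^2(\nu)$. Since $\bar\cV$ is bounded, the proof of \cite[Theorem 4.1]{BBRRS} applies to $\bar u$. Together with Theorem~\ref{thm:C}, it shows that the estimator $\tilde u$ satisfies
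\[
E\|\tilde u-u_0^\bW\|_{L^2(\nu)}^2\le C\Big(\frac JM+h^r+\inf_{\psi\in\operatorname{span}\{\psi_1,\dots,\psi_J\}}\|u_0^\bW-\psi\|^2_{L^2(\nu)}\Big).
\]
\end{remark}

\section{Examples}\label{sec:ex}

In all examples $T=1$, $n=d$, $\gamma=0$, and $\beta$ is the identity matrix.

\subsection{The heat equation in a moving interval}

Let $D=(0,1)$ and $L=\frac12\pa_x^2$. Then \eqref{eq:v} is the backward heat equation in
\[
Q=\{(t,y):-W_t<y<1-W_t\}.
\]
By Theorem~\ref{thm:uniq}, finite energy solutions with zero lateral values are unique if $W$ has modulus of continuity $C\sqrt{\delta\log(1/\delta)}$. By Theorem~\ref{thm:B}, for every $\alpha<1/2$ there is $W\in C^\alpha$ for which they are not unique, even among bounded functions. So $1/2$ is the critical H\"older exponent in time for uniqueness of finite energy distributional solutions in non-cylindrical domains.

\subsection{Sharpness for zero boundary data}

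Let $D=(-2,2)$, $L=0$, $f=0$ and $g=1$. Then $u_0^\bW$ is the indicator function of the interval
\[
\{x:|x+W_t-W_0|<2\text{ for all }t\}.
\]
Take $W_t=-|t-1/3|^\alpha$. Replacing $W$ by $(1+\eps)W$ moves the endpoints by amounts of order $\eps$. So the exponent $1$ in Theorem~\ref{thm:A}(iii) is sharp. On a dyadic grid, \eqref{eq:scheme} is exact at the grid points but misses the maximum of $W$ by $(h/3)^\alpha$. Hence $\|u_0^\bW-\bar u\|_{L^1}\ge(h/3)^\alpha$.

\subsection{Sharpness for general boundary data}

Let $D=(0,1)\times(-1,1)$, $L=0$, and $f(x)=g(x)=x_2$ on $\overline D$. Take
\[
W_t=\big(t,\ \eps^\alpha\sin(t/\eps)\big),\qquad W'_t=\big((1+\eps)t,\ \eps^\alpha\sin(t/\eps)\big).
\]
The lifts are bounded as $\alpha$-H\"older rough paths, and $\|\bW-\bW'\|_\alpha=O(\eps)$. For $|x_2|<1/2$ and small $\eps$, the exit times are $a=1-x_1$ and $a/(1+\eps)$. Therefore
\[
|u^\bW_0(x)-u_0^{\bW'}(x)|=\eps^\alpha\Big|\sin\frac a\eps-\sin\Big(\frac a\eps-\frac a{1+\eps}\Big)\Big| .
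\]
The integral of this function is of order $\eps^\alpha$. This completes the proof of Theorem~\ref{thm:A}.

\appendix

\section{Proof of Proposition~\ref{prop:steep}}\label{sec:app}

The record times of a fractional Brownian motion form a set of dimension $H$; see Molchan \cite{Mol99} and Benigni, Cosco, Shapira and Wiese \cite{BCSW18}. This suggests that a trajectory does not linger near the boundary before it exits. We make this precise by a Cameron--Martin shift that turns a near exit into an exit.

Fix $\alpha\in(1/4,H)$ and $\theta\in(H,1/2)$. All processes start at time $0$. We write $\mathbf E$ for expectation over $\bW$ and, as before, $E$ for expectation over $B$. By Lemma~\ref{lem:mom}, the field $X$ is continuous in probability as a function of $\bW$, so we may choose it jointly measurable.

By assumption there are $z_0\in\pa D$, $\xi\in\R^d$ and $r_0>0$ such that $\rho$ is $C^2$ near the closed ball $\overline B(z_0,3r_0)$ and
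\begin{equation}\label{eq:trans}
\nabla\rho\cdot\beta\xi\le-1\qquad\text{on }B(z_0,3r_0).
\end{equation}
Fix $R\ge1$. Constants may depend on $R$. For large $l$ put
\[
\delta=2^{-l}T,\qquad t_j=j\delta,\qquad\eta=\delta^H,\qquad\eps=\delta^\theta .
\]
Both $\eps$ and $\delta^{2\alpha}$ are $o(\eta)$. For $1\le j<2^l$ define the random sets
\begin{align*}
\cB_j&=\big\{x\in D:\ m_{0,t_{j+1}}(x)>0,\ m_{t_j,t_{j+1}}(x)\le\eps,\ X^x_{[t_j,t_{j+1}]}\subset B(z_0,r_0)\big\},\\
\cB'_j&=\big\{x\in U:\ m_{0,t_{j+1}}(x)>-R\eta,\ m_{t_j,t_{j+1}}(x)\le2R\eta,\ X^x_{[t_j,t_{j+1}]}\subset B(z_0,2r_0)\big\}.
\end{align*}

\emph{Step 1: from scale $\eps$ to scale $\eta$.} Tile $\R^n$ by cubes of diameter $\eta$. On the event $\{K\le R\}$ the maps $x\mapsto X_t^x$ are $R$-Lipschitz on $U$. For large $l$, every cube that meets $\cB_j$ is then contained in $\cB_j'$. By Lemma~\ref{lem:graze}, $\cB_j$ fills at most a fraction $C\eps/\eta$ of such a cube. Hence
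\begin{equation}\label{eq:s1}
\one_{K\le R}\,|\cB_j|\le C\,\frac\eps\eta\,|\cB_j'| .
\end{equation}

\emph{Step 2: a shift that forces an exit.} Fix $\zeta\in C_c^\infty((-1,2))$ with $\zeta=1$ on $[0,1]$, and put
\[
h^j_t=4R\eta\,\zeta\Big(\frac{t-t_j}{\delta}\Big)\,\xi .
\]
The total variation of $h^j$ on $[s,t]$ is at most $C\delta^{H-1}\min(t-s,\delta)\le C|t-s|^H$. Let $\bW^j$ be the translate of $\bW$ by $h^j$. If $\|\bW\|_\alpha\le R$, which we assume in this step, then $\|\bW^j\|_\alpha\le C$ by \cite[Section 9.4]{FV10}.

Let $\phi^j,Y^j,X^j$ be built from $\bW^j$, with the same $B$ and $x$. They agree with $\phi,Y,X$ up to time $t_{j-1}$. Apply (F2) with $M=1$ to both flows from time $t_{j-1}$ on. For $t\in[t_j,t_{j+1}]$ this gives
\[
\phi_t^j-\phi_t=\beta(\phi_{t_{j-1}})h^j_t+O(\delta^{2\alpha})=4R\eta\,\beta(\phi_t)\xi+O(\delta^{2\alpha}).
\]
The processes $Y^j$ and $Y$ have bounded coefficients, and $\theta<1/2$. So for each $x$ we have $|Y^j-Y|\le\eps$ on $[t_j,t_{j+1}]$, outside an event of probability at most $C\delta^2$. Outside this event,
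\[
X_t^j=X_t+4R\eta\,\beta(X_t)\xi+o(\eta),\qquad t\in[t_j,t_{j+1}],
\]
with a deterministic error bound that is uniform in $j$ and $x$.

Suppose in addition that $x\in\cB_j'$. At a time $t$ where $m_{t_j,t_{j+1}}(x)$ is attained, \eqref{eq:trans} gives
\[
\rho(X_t^j)\le2R\eta-4R\eta+o(\eta)\le-R\eta .
\]
On $[0,t_{j-1}]$ we have $\rho(X^j)=\rho(X)>-R\eta$. So the first time at which $\rho(X^j)\le-R\eta$ lies in $(t_{j-1},t_{j+1}]$. For an arbitrary rough path define
\[
\Theta_j(\bW)=\int_UP\big(\inf\{t:\rho(X_t^x)\le-R\eta\}\in(t_{j-1},t_{j+1}]\big)\,dx .
\]
We have shown that
\begin{equation}\label{eq:s2}
\one_{\|\bW\|_\alpha\le R}\ E|\cB'_j|\le\Theta_j(\bW^j)+C\delta^2 .
\end{equation}
A first passage time lies in at most two of the intervals $(t_{j-1},t_{j+1}]$. Hence every rough path satisfies
\begin{equation}\label{eq:sum}
\sum_j\Theta_j(\bW)\le2|U| .
\end{equation}

\emph{Step 3: the cost of the shift.} For two-sided fractional Brownian motion, the spectral representation shows that a function $h\in C_c^\infty(\R)$ with $h_0=0$ has squared Cameron--Martin norm
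\[
c_H\int_\R|\hat h(\lambda)|^2|\lambda|^{2H+1}\,d\lambda .
\]
Since $\eta=\delta^H$, the norm of $h^j$ does not depend on $j$ or $\delta$. The canonical lift of $W+h^j$ is almost surely $\bW^j$, by \cite[Section 15.8]{FV10}. The law of $\bW^j$ therefore has a density with respect to the law of $\bW$ that is bounded in every $L^q$, $q<\infty$, uniformly in $j$ and $\delta$. By H\"older's inequality and $\Theta_j\le|U|$,
\[
\mathbf E\,\Theta_j(\bW^j)\le C_q\big(\mathbf E\,\Theta_j(\bW)\big)^{1-1/q}.
\]
A second application of H\"older's inequality, together with \eqref{eq:sum}, gives $\sum_j\mathbf E\,\Theta_j(\bW^j)\le C_q\delta^{-1/q}$. Combining this with \eqref{eq:s1} and \eqref{eq:s2}, we arrive at
\begin{equation}\label{eq:s3}
\mathbf E\,E\Big[\one_{\|\bW\|_\alpha\le R,\ K\le R}\sum_j|\cB_j|\Big]\le C_q\,\delta^{\theta-H-1/q}.
\end{equation}

\emph{Step 4: exits near $z_0$ are steep.} Choose $q$ with $1/q<\theta-H$. Then \eqref{eq:s3} is summable in $l$. Apply the Borel--Cantelli lemma and let $R\to\infty$. For almost every $\bW$, almost every $x\in D$ and almost every path of $B$, we find that $x\notin\bigcup_j\cB_j$ for all large $l$.

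Suppose, in addition, that $\tau<T$ and $X_\tau\in B(z_0,r_0)$. Let $t<\tau$ be close to $\tau$. Choose $l$ with $\delta<\tau-t\le2\delta$, and $j$ with $t\in[t_j,t_{j+1}]$. Then $j\ge1$, $t_{j+1}<\tau$, and $X$ stays in $B(z_0,r_0)$ on $[t_j,t_{j+1}]$. Since $x\notin\cB_j$, it follows that
\[
\rho(X_t)>\delta^\theta\ge2^{-\theta}(\tau-t)^\theta .
\]
As $\rho(X)$ is continuous and positive on $[0,\tau)$, the trajectory is steep.

\emph{Step 5: such exits occur.} Fix $\bW$, $x\in D$ and a nonempty open interval $J\subset(0,T)$. Since $D$ is connected, there is a continuous curve $\psi$ that starts at $x$, stays in $D$ until it reaches $z_0$ at some time in $J$, and lies outside $\overline D$ afterwards. Every path uniformly close to $\psi$ leaves $D$ during $J$ at a point of $B(z_0,r_0)$. Apply the support theorem to $Y$ and the curve $t\mapsto\phi_t^{-1}(\psi_t)$. It gives
\[
P\big(\tau\in J,\ X_\tau\in B(z_0,r_0)\big)>0 .
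\]
Together with Step~4, this proves the proposition. \qed

\end{document}
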